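\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\DeclareMathOperator{\divergence}{div}
\DeclareMathOperator{\Ricci}{Ric}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\hL}{\widehat{L}}
\newcommand{\hR}{\widehat{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Rigidity of conformal metrics with constant $Q$-curvature]{Rigidity of conformal metrics with constant $Q$-curvature on special Einstein products}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Consider the product of two closed Einstein manifolds of dimensions $m$ and $\ell\ge1$, with Einstein constants $m-1$ and $-(\ell-1)$, where $m\ge\ell+2k-1$. We show that the conformal factor of every conformal metric with constant $Q$-curvature of order $2k$ depends on the second factor only. This is proved for all such products when $k=2$, and for every $k\ge2$ when one of the two factors has constant sectional curvature. It implies compactness of the set of these metrics and, in every order, their classification on the product of a circle with an arbitrary positive Einstein manifold.
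\end{abstract}

\maketitle

\section{Introduction and main result}\label{Sec1}

Let $(M,g)$ be a closed Riemannian manifold of dimension $n>2k$. All manifolds in this paper are smooth and connected, and $\Delta_g:=-\divergence_g\nabla$. Graham, Jenne, Mason and Sparling~\cite{GJMS} constructed a conformally covariant operator $P_g$ with leading part $\Delta_g^k$, and the $Q$-curvature of order $2k$ is the function $Q_g:=\frac{2}{n-2k}P_g1$. For $k=2$, these are the Paneitz--Branson operator and Branson's $Q$-curvature.

\medskip
When $g$ is Einstein with positive scalar curvature, the conformal metrics with constant $Q$-curvature are themselves Einstein, by theorems of Obata~\cite{Oba} for $k=1$, V\'etois~\cite{Vet} for $k=2$, and Lin and Wu~\cite{LinWu} for $k=3$. In conformal classes which contain no Einstein metric, uniqueness often fails, and Riemannian products are the basic examples. There, the natural substitute for Obata's theorem is that all solutions depend on one factor only. For the scalar curvature, questions of this type were raised by Akutagawa, Florit and Petean~\cite{AFP}.

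We prove such a statement for the $Q$-curvature on \emph{special Einstein products}. Up to scaling, these are the products $(M,g)=(M_1\times M_2,g_1+g_2)$ with
\begin{equation}\label{SEP}
\dim M_1=m,\quad\dim M_2=\ell\ge1,\quad\Ricci_{g_1}=(m-1)g_1,\quad\Ricci_{g_2}=-(\ell-1)g_2.
\end{equation}
They are the models for conformal classes with decomposable holonomy (see~\cites{Arm,GovLei}).

\begin{theorem}\label{Th1}
Let $k\ge2$ and let $(M,g)$ be a closed special Einstein product such that
\begin{equation}\label{Dim}
m\ge\ell+2k-1.
\end{equation}
Assume that at least one of the following conditions holds:
\begin{enumerate}
\item[(i)] $k=2$;
\item[(ii)] $g_1$ has constant sectional curvature;
\item[(iii)] $g_2$ has constant sectional curvature, as is always the case when $\ell\le3$.
\end{enumerate}
Then every conformal metric to $g$ with constant $Q$-curvature of order $2k$ is of the form $u^{\frac{4}{n-2k}}g$, where $u$ is a function on $M_2$.
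\end{theorem}

The critical equation on $M$ thus reduces to a subcritical equation on $M_2$, which involves $M_1$ only through its dimension. This has the following consequences.

\begin{corollary}\label{Cor}
Let $k\ge2$.
\begin{enumerate}
\item[(1)] Under the assumptions of Theorem~\ref{Th1}, the set of conformal metrics to $g$ with $Q$-curvature equal to $1$ is compact in the $C^\infty$ topology.
\item[(2)] Let $n>2k$, let $(M_1,g_1)$ be any closed manifold of dimension $n-1$ with $\Ricci_{g_1}=(n-2)g_1$, and let $M_2$ be the circle of length $\Lambda$. Up to constant factors, the conformal metrics with constant $Q$-curvature on $M_1\times M_2$ are given exactly by the $\Lambda$-periodic Delaunay solutions of order $2k$ classified in~\cite{Kon}. If $\Lambda$ is smaller than a positive constant depending only on $n$ and $k$, then they are the constant multiples of $g$.
\end{enumerate}
\end{corollary}

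We do not know whether Theorem~\ref{Th1} remains true when $k\ge3$ and neither factor has constant curvature. Conditions (i)--(iii) enter the proof only through the linear Lemma~\ref{LemSep}.

\medskip
In terms of the conformal factor, the metric $\tilde g=u^{\frac4{n-2k}}g$ satisfies
\begin{equation}\label{Law}
P_gu=\frac{n-2k}{2}\,Q_{\tilde g}\,u^{\frac{n+2k}{n-2k}},\quad u>0\quad\text{in }M.
\end{equation}
Set $c_j:=k-1-2j$, and define a polynomial $\Pi$ in two variables by
$$\Pi(\alpha^2,\beta):=\prod_{j=0}^{k-1}\big((\alpha+c_j)^2+\beta\big).$$
On a special Einstein product, the factorization of Case and Malchiodi~\cite{CasMal} can be written as
\begin{equation}\label{Fact}
P_g=\Pi\Big(\Delta_{g_1}+\frac{(m-1)^2}{4},\ \Delta_{g_2}-\frac{(\ell-1)^2}{4}\Big).
\end{equation}
On functions on $M_2$, it becomes
\begin{equation}\label{Fact2}
P_g=\prod_{j=0}^{k-1}(\Delta_{g_2}+\mu_j),\quad\text{where }\mu_j:=\Big(\frac{m-1}2+c_j\Big)^2-\frac{(\ell-1)^2}4.
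\end{equation}
Under \eqref{Dim}, the numbers $\mu_j$ and all the eigenvalues of $P_g$ are positive. For $m=\ell+2k-2$, the $Q$-curvature of $g$ vanishes.

\smallskip
The proofs in~\cites{Oba,Vet,LinWu} rest on integral identities whose size grows quickly with $k$. We argue differently. Gover and Leitner~\cite{GovLei} showed that the ambient metric of $(M,g)$ is the product
\begin{equation}\label{Amb}
\big(dr^2+r^2g_1\big)+\big(-d\tau^2+\tau^2g_2\big)
\end{equation}
of a Riemannian and a Lorentzian Ricci-flat cone. We extend $u$ to a homogeneous solution of the \emph{nonlinear} equation $\Delta^kU=U^{\frac{n+2k}{n-2k}}$ in the region $\{r<\tau\}$, in such a way that the gradient of $U$ along the Lorentzian cone is causal. The gradients of $U$ along the two cones solve the same linearized equation. The length of the Riemannian one is a subsolution, by Kato's inequality. The length of the Lorentzian one is a strict supersolution, by the reverse triangle inequality. Hence the first gradient vanishes. This comparison of two derivatives of a solution is in the spirit of the work of Berestycki, Caffarelli and Nirenberg~\cite{BCN} and Ghoussoub and Gui~\cite{GhoGui} on monotone solutions in $\R^n$.

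\smallskip
When both factors have constant curvature, $(M,g)$ is locally conformally flat and the method of moving planes is available; see Caffarelli, Gidas and Spruck~\cite{CGS}, Schoen~\cite{Sch}, Lin~\cite{Lin}, Wei and Xu~\cite{WeiXu} and Qing and Raske~\cite{QinRas}. The Delaunay solutions of all orders were recently classified by K\"onig~\cite{Kon}. For second-order equations under a Ricci curvature bound, we refer to Bidaut-V\'eron and V\'eron~\cite{BidVer}, and for other uses of the identity of~\cite{Vet}, to Case~\cite{Cas}. Many metrics with constant $Q$-curvature on products have been found by Bettiol, Piccione and Sire~\cite{BPS}, Alarc\'on, Petean and Rey~\cite{APR} and Julio-Batalla and Petean~\cite{JulPet}. On general manifolds of large dimension, compactness fails; see Wei and Zhao~\cite{WeiZha} and Gong, Kim and Wei~\cite{GKW}.

\section{Extended version and proof of Theorem~\ref{Th1}}\label{Sec2}

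Our argument also covers subcritical exponents.

\begin{theorem}\label{Th2}
Let $k$ and $(M,g)$ be as in Theorem~\ref{Th1}, and let $1<p\le\frac{n+2k}{n-2k}$. Then every smooth solution of
\begin{equation}\label{Eq}
P_gu=u^p,\quad u>0\quad\text{in }M
\end{equation}
is a function on $M_2$.
\end{theorem}

We first deduce the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{Th1}]
Let $\mu:=\mu_0\dotsm\mu_{k-1}>0$. The integral of $P_gu$ is $\mu$ times that of $u$, so a constant $Q_{\tilde g}$ in \eqref{Law} must be positive. A constant multiple of $u$ then solves \eqref{Eq} with $p=\frac{n+2k}{n-2k}$, and Theorem~\ref{Th2} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor}]
Let $u$ solve \eqref{Eq} with $p=\frac{n+2k}{n-2k}$. By Theorem~\ref{Th2}, this is an equation on $M_2$ for the operator \eqref{Fact2}. Integrating it and using Jensen's inequality, we see that the mean value of $u^p$ is at most $\mu^{\frac p{p-1}}$ and that $\max u^{p-1}\ge\mu$.

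The Green's function of \eqref{Fact2} has a positive lower bound, and it is uniformly bounded in $L^q(M_2)$ whenever $q(\ell-2k)<\ell$. Since $n>2\ell$, we can choose such a $q$ with $q>p$. H\"older's inequality gives
$$\|u\|_{L^\infty}\le C\|u\|_{L^\infty}^{p/q}\|u^p\|_{L^1}^{1-1/q}.$$
This bounds $\|u\|_{L^\infty}$ from above and $\|u^p\|_{L^1}$ from below. Hence $1/C\le u\le C$, and (1) follows from elliptic regularity.

When $\ell=1$, the equation on $M_2$ is the ordinary differential equation satisfied by $u$ when $|x|^{-\frac{n-2k}2}u(\ln|x|)$ solves $\Delta^kv=v^p$ in $\R^n\setminus\{0\}$. Its positive periodic solutions are the Delaunay solutions of~\cite[Theorem~1.1]{Kon}, including the constant one. If $\Lambda\le1$, then the Fourier series of the Green's function shows that it is at most $C/\Lambda$, so $u\le C$ with $C=C(n,k)$. Differentiating the equation and testing with $u'$, we get
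$$(2\pi/\Lambda)^{2k}\int_{M_2}(u')^2\le p\int_{M_2}u^{p-1}(u')^2\le C\int_{M_2}(u')^2.$$
Thus $u$ is constant when $\Lambda$ is small, which proves (2).
\end{proof}

We now introduce the objects needed for Theorem~\ref{Th2}. In case (ii), we lift $u$ to a finite cover and assume that $M_1=\Sp^m$. Note that $m\ge4$ by \eqref{Dim}.

\medskip\noindent\emph{The Riemannian cone.}
Let $\B:=(0,1)\times M_1$, with the Ricci-flat metric $dr^2+r^2g_1$ and its Riemannian measure. Let $d_0$ be the differential on $\B$. On functions and on $1$-forms on $\B$, we set
$$\Delta_0:=\nabla^*\nabla,\quad E:=\nabla_{r\partial_r}\quad\text{and}\quad T_c:=\Delta_0+\Big(E+\frac{m-1}2+c\Big)^2\quad\text{for }c\in\R.$$
On functions, we have $E\Delta_0=\Delta_0(E-2)$ and
\begin{equation}\label{Tc}
T_c=-(1-r^2)\partial_r^2-\Big(\frac mr-(m+2c)r\Big)\partial_r+\frac1{r^2}\Delta_{g_1}+\Big(\frac{m-1}2+c\Big)^2.
\end{equation}
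In particular, $T_0$ reduces to $\Delta_{g_1}+\frac{(m-1)^2}4$ at $r=1$. Bochner's formula and the relation $d_0E=(E+1)d_0$ give
\begin{equation}\label{Int1}
d_0T_c=T_{c+1}d_0.
\end{equation}

Let $\cP_0$ be the span of the functions $r^{\lambda+2i}\varphi$, where $i\ge0$ is an integer, $\lambda\ge0$ and $\Delta_{g_1}\varphi=\lambda(\lambda+m-1)\varphi$. By Lichnerowicz's estimate, $\lambda=0$ or $\lambda\ge1$, so these functions and their differentials are bounded. We have
$$T_c\big(r^{\lambda+2i}\varphi\big)=\Big(\lambda+2i+\frac{m-1}2+c\Big)^2r^{\lambda+2i}\varphi-2i(2i+2\lambda+m-1)r^{\lambda+2i-2}\varphi.$$
Hence $\cP_0$ and $d_0\cP_0$ are unions of finite-dimensional spaces invariant under all the $T_c$, and functions of $T_c$ are defined on them by linear algebra. The eigenvalues of $T_0$ on $\cP_0$, and therefore those of $T_1$ on $d_0\cP_0$, are at least $\frac{(m-1)^2}4$.

Let $\Omega:=\B\times M_2$, and let $\cP$ be the span of the products of elements of $\cP_0$ with eigenfunctions of $\Delta_{g_2}$. Then $\cP$ is dense in $W^{1,2}(\Omega)$. Indeed, the vertex has zero capacity, so it suffices to approximate smooth functions vanishing near $r=0$. After expanding in eigenfunctions of both factors, we write each radial coefficient as $r^\lambda h(r^2)$ and approximate $h$ by polynomials in $C^1([0,1])$. In the same way, every continuous function on $(0,1]\times M_1$ which is constant near $r=0$ is a uniform limit of elements of $\cP_0$.

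By \eqref{Tc}, $T_1$ is symmetric on $\cP_0\subset L^2(\B)$. It therefore has an orthonormal basis of eigenfunctions in $\cP_0$, with eigenvalues at least $\frac{(m+1)^2}4$ and tending to infinity. This defines the functions of $T_1$ on $L^2(\B)$.

\medskip\noindent\emph{The Lorentzian cone.}
Let $d_2$ be the differential on $M_2$. We equip $\cT:=\R\oplus T^*M_2$ with the Lorentzian form $\langle(f,\omega),(f,\omega)\rangle:=f^2-|\omega|^2$ and the compatible connection
$$\nabla_v(f,\omega):=\big(d_2f(v)+\omega(v),\ \nabla_v\omega+fg_2(v,\cdot)\big).$$
This is the connection induced by the second cone in \eqref{Amb}. We set $e:=(1,0)$,
$$\cT_+:=\{(f,\omega):f\ge|\omega|\}\quad\text{and}\quad[W]:=\sqrt{\langle W,W\rangle}\quad\text{for }W\in\cT_+.$$
Lebesgue norms of sections refer to the Euclidean norm $(f^2+|\omega|^2)^{1/2}$. We have
\begin{equation}\label{Rev}
[W]=\inf\{\langle W,N\rangle:\ N\in\cT_+,\ [N]=1\},
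\end{equation}
so that $[\,\cdot\,]$ is concave and superadditive. A parallel section $(f,\omega)$ satisfies $\divergence\omega=-\ell f$, so $f$ has mean value zero. Thus
\begin{equation}\label{NoPar}
\cT\text{ has no parallel timelike section.}
\end{equation}

The connection Laplacian of $\cT$ is
\begin{equation}\label{LapT}
\Delta_\cT(f,\omega)=\big(\Delta_{g_2}f-2\divergence\omega-\ell f,\ \nabla^*\nabla\omega-2d_2f-\omega\big).
\end{equation}
We set $L:=\Delta_{g_2}-\frac{(\ell-1)^2}4$ and $\hL:=\Delta_\cT-\frac{(\ell-1)^2}4$. By Bochner's formula and \eqref{SEP},
\begin{equation}\label{Boch}
\nabla^*\nabla d_2=d_2(\Delta_{g_2}+\ell-1).
\end{equation}
If $\chi$ is an eigenfunction with $L\chi=-\nu^2\chi$, then $|\operatorname{Re}\nu|\le\frac{\ell-1}2$. By \eqref{LapT} and \eqref{Boch}, the span $\mathcal{E}_\chi$ of $(\chi,0)$ and $(0,d_2\chi)$ is invariant under $\hL$, with eigenvalues among $-(\nu\pm1)^2$. Moreover, $\hL e=-\frac{(\ell+1)^2}4e$.

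For $w\in\R$ and a function $U$ on $\Omega$, we define
$$D_wU:=\big((E+w)U,\ d_2U\big).$$
We claim that
\begin{equation}\label{Int2}
D_{w+2}(T_c+L)=(T_{c+1}+\hL)D_w\quad\text{if }w=c+\frac{n-2}2.
\end{equation}
Indeed, with $Z:=E+w$, we have $(Z+2)\Delta_0=\Delta_0Z$ and
$$T_c+L=\Delta_0+Z(Z+1-\ell)+\Delta_{g_2},\qquad T_{c+1}+\hL=\Delta_0+(Z+1)(Z+2-\ell)+\Delta_\cT.$$
By \eqref{LapT} and \eqref{Boch}, the two components of \eqref{Int2} reduce to the identities
\begin{align*}
(Z+2)(Z+1-\ell)&=(Z+1)(Z+2-\ell)-\ell,\\
Z(Z+1-\ell)&=(Z+1)(Z+2-\ell)+\ell-2-2Z.
\end{align*}
Geometrically, $T_c+L$ is the Laplacian of \eqref{Amb} acting on functions homogeneous of degree $-w$, written on the slice $\tau=1$, and $D_w$ is the gradient along the second cone.

\medskip
We need three lemmas. The first one extends the factorization \eqref{Fact} from $\{r=1\}$ to the whole of $\Omega$.

\begin{lemma}\label{LemAlg}
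For every $c\in\R$, the following holds on functions on $\B$, as an identity between polynomials in $\beta$:
$$\Pi(T_c,\beta)=(T_{c+k-1}+\beta)(T_{c+k-3}+\beta)\dotsm(T_{c-k+1}+\beta).$$
\end{lemma}

\begin{proof}
We work in the algebra generated by $X$ and $Y$ with the relation $YX=X(Y-2)$, and substitute $X=\Delta_0$ and $Y=E+\frac{m-1}2+c$ at the end. Every element of this algebra is uniquely of the form $\sum_jX^jf_j(Y)$, and
\begin{equation}\label{Comm}
[X^jf(Y),X+Y^2]=X^{j+1}\big(f(Y-2)-f(Y)\big)+4jX^j(Y-j)f(Y).
\end{equation}
Let $\pi_i(Y):=\prod_{s=0}^{i-1}\big((Y+1-k+2s)^2+\beta\big)$. Multiplying the factors one at a time, starting from the right, we find that the product in the statement is
$$A:=\sum_{j=0}^k\binom kjX^j\pi_{k-j}(Y).$$
For $1\le j\le k$, we have
$$\pi_{k-j+1}(Y-2)-\pi_{k-j+1}(Y)=-4(k-j+1)(Y-j)\pi_{k-j}(Y).$$
Since $(k-j+1)\binom k{j-1}=j\binom kj$, it follows from \eqref{Comm} that $A$ commutes with $X+Y^2$. So does $A-\Pi(X+Y^2,\beta)$, whose term of degree $0$ in $X$ vanishes. If this difference were not zero, its lowest term $X^jf(Y)$ would have $j\ge1$, and \eqref{Comm} would give $4j(Y-j)f(Y)=0$, a contradiction.
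\end{proof}

The second lemma is Kato's inequality for the degenerate operators $T_c$.

\begin{lemma}\label{LemKato}
Let $c\ge0$, $\psi\in d_0\cP_0$ and $h\in\cP_0$. If $|\psi|\le h$, then $|e^{-tT_c}\psi|\le e^{-tT_c}h$ for all $t>0$.
\end{lemma}

\begin{proof}
Let $\psi_t:=e^{-tT_c}\psi$, $h_t:=e^{-tT_c}h$ and $f:=|\psi_t|-h_t-\varepsilon/r$, where $\varepsilon>0$. Suppose that $f$ is positive somewhere in $(0,1]\times M_1\times[0,t_0]$. Since $\psi_t$ and $h_t$ are bounded, $f$ attains its maximum at a point with $r>0$ and $t>0$. We treat the case $\psi=0$ first. It gives $h_t\ge0$, so in the general case $\psi_t\ne0$ at the maximum point. In both cases, $f$ is smooth near this point.

At the maximum point, $(\partial_t+T_c)f\ge0$ by \eqref{Tc}. This is also true if $r=1$, because the terms with radial derivatives then reduce to $2c\,\partial_rf\ge0$. On the other hand, $(\partial_t+T_c)|\psi_t|\le0$ since the connection is metric, and $T_c(1/r)\ge(m-2)/r^3>0$. Hence $(\partial_t+T_c)f<0$, a contradiction. We conclude by letting $\varepsilon\to0$.
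\end{proof}

The third lemma writes $1/\Pi$ as a superposition of products of operators, each acting on a single cone.

\begin{lemma}\label{LemSep}
For $t>0$, there exist positive functions $\sigma_t$ on $\big[\frac{(m-1)^2}4,\infty\big)$, decreasing to $0$, and entire functions $\varrho_t$ such that
\begin{equation}\label{Sep}
\frac1{\Pi(\alpha^2,-\nu^2)}=\int_0^\infty\sigma_t(\alpha^2)\varrho_t(-\nu^2)\,dt\quad\text{if }\alpha\ge\frac{m-1}2\text{ and }|\operatorname{Re}\nu|<\alpha-k+1,
\end{equation}
with locally uniform convergence in $\nu$, and with the following properties.
\begin{enumerate}
\item[(A)] The operator $\sigma_t(T_1)$ preserves positivity in $L^2(\B)$, and $|\sigma_t(T_1)\psi|\le\sigma_t(T_1)|\psi|$ for all $\psi\in d_0\cP_0$.
\item[(B)] The operators $\varrho_t(L)$ and $\varrho_t(\hL)$, defined on the eigenfunctions $\chi$ and on the spaces $\mathcal{E}_\chi$ respectively, extend to operators on $M_2$ with smooth kernels. Their $L^2$ operator norms are at most $C\varrho_t\big(-\frac{(\ell+1)^2}4\big)$, with $C$ independent of $t$. The kernel of $\varrho_t(L)$ is positive and symmetric.
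\item[(C)] If $W\in L^2(M_2;\cT)$ takes values in $\cT_+$, then so does $\varrho_t(\hL)W$, and
$$[\varrho_t(\hL)W]\ge\varrho_t(L)[W].$$
This inequality is strict everywhere unless $[W]=0$ almost everywhere.
\end{enumerate}
\end{lemma}

\begin{proof}
In cases (i) and (ii), we let $\varrho_t(\beta):=e^{-t\beta}$, and we let $t\mapsto\sigma_t(\alpha^2)$ be the convolution on $(0,\infty)$ of the $k$ functions $t\mapsto e^{-t(\alpha+c_j)^2}$. Then \eqref{Sep} is the formula for the Laplace transform of a convolution. In case (iii), we use the modified Bessel functions and let
$$\sigma_t(\alpha^2):=\frac{t^{-k}I_\alpha(t)}{2^{k-1}(k-1)!}\quad\text{and}\quad\varrho_t(-\nu^2):=K_\nu(t).$$
Then \eqref{Sep} is the classical integral (\cite[6.576.5]{GraRyz} together with Gauss's summation formula)
$$\int_0^\infty t^{-k}I_\alpha(t)K_\nu(t)\,dt=\frac{\Gamma(k)\,\Gamma\big(\frac{\alpha+\nu+1-k}2\big)\Gamma\big(\frac{\alpha-\nu+1-k}2\big)}{2^{k+1}\,\Gamma\big(\frac{\alpha+\nu+1+k}2\big)\Gamma\big(\frac{\alpha-\nu+1+k}2\big)}.$$

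\smallskip\noindent\emph{Proof of {\rm(A)} in cases {\rm(i)} and {\rm(iii)}.}
In case (i), Lemma~\ref{LemAlg} and \eqref{Int1} give $\Pi(T_1,\beta)=(T_2+\beta)(T_0+\beta)$ on both $\cP_0$ and $d_0\cP_0$. By uniqueness of Laplace transforms,
$$\sigma_t(T_1)=\int_0^te^{-sT_0}e^{-(t-s)T_2}\,ds$$
on these spaces. In case (iii), a theorem of Hartman and Watson~\cite{HarWat} states that $x\mapsto I_{\sqrt x}(t)$ is the Laplace transform of a finite positive measure on $(0,\infty)$. So $\sigma_t(T_1)$ is a positive superposition of the operators $e^{-sT_1}$.

In both cases, Lemma~\ref{LemKato} shows that $|\sigma_t(T_1)\psi|\le\sigma_t(T_1)h$ whenever $|\psi|\le h\in\cP_0$. Taking $\psi=0$ and using density, we get the preservation of positivity. Since $|\psi|$ is bounded and continuous on $(0,1]\times M_1$, it is the $L^2$ limit of functions $h\in\cP_0$ with $h\ge|\psi|$. This proves (A).

\smallskip\noindent\emph{Proof of {\rm(A)} in case {\rm(ii)}.}
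Here $\B$ is the punctured unit ball of $\R^{m+1}$, and $T_1$ acts on $1$-forms componentwise. So it suffices to prove that $\sigma_t(T_1)$ preserves positivity. Regard a function on $\B$ as a function on $\Sp^{m+2}\subset\R^{m+3}$ which depends on the first $m+1$ coordinates. Then $T_1$ becomes $S:=\Delta_{\Sp^{m+2}}+\frac{(m+1)^2}4$. Let $f,h\ge0$ be polynomials on $\Sp^{m+2}$, and let $\phi(t):=\int h\,\sigma_t(S)f$. This function is continuous, bounded and exponentially decaying, and we have to show that $\phi\ge0$.

Let $\gamma:=\frac{m+3}2-k>0$. For $\xi\in\R$ and $v\in C^\infty(\Sp^{m+2})$, we have
$$\Delta^k\big(|x|^{-\gamma+i\xi}v\big)=|x|^{-\gamma-2k+i\xi}\,\Pi(S,\xi^2)v\quad\text{in }\R^{m+3}\setminus\{0\}.$$
The fundamental solution of $\Delta^k$ is a positive multiple of $|x|^{-2\gamma}$. Convolving it with $|x|^{-\gamma-2k+i\xi}f$ and passing to cylindrical coordinates, we find
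$$\int_0^\infty\phi(t)e^{-t\xi^2}dt=\int h\,\Pi(S,\xi^2)^{-1}f=\int_\R e^{is\xi}J(s^2)\,ds,$$
where
$$J(s^2):=C\iint\frac{h(\theta)f(\theta')}{(\cosh s-\cos\delta)^{\gamma}}\,d\theta\,d\theta',$$
$C>0$ and $\delta$ is the spherical distance between $\theta$ and $\theta'$. By uniqueness of Fourier transforms,
\begin{equation}\label{Lap}
J(y)=\int_0^\infty\phi(t)\frac{e^{-y/(4t)}}{\sqrt{4\pi t}}\,dt\quad\text{for all }y>0.
\end{equation}
Euler's product for the sine gives
$$\cosh s-\cos\delta=\frac{s^2+\delta^2}2\prod_{j=1}^\infty\frac{\big(s^2+(2\pi j+\delta)^2\big)\big(s^2+(2\pi j-\delta)^2\big)}{(2\pi j)^4}.$$
The functions $y\mapsto(y+c)^{-\gamma}$ with $c\ge0$ are completely monotone, and this property is preserved under products, limits and positive superpositions. Hence $J$ is completely monotone. By Bernstein's theorem, \eqref{Lap} and uniqueness of Laplace transforms, $\phi\ge0$.

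\smallskip\noindent\emph{Proof of {\rm(C)} in cases {\rm(i)} and {\rm(ii)}.}
Up to a common positive factor, the operators $\varrho_t(L)$ and $\varrho_t(\hL)$ are the heat operators of $\Delta_{g_2}$ and $\Delta_\cT$. Let $W_t:=e^{-t\Delta_\cT}W$, and assume first that $W$ is smooth with $[W]>0$. As long as $W_t$ is timelike, the section $N_t:=W_t/[W_t]$ satisfies
\begin{equation}\label{RevKato}
(\partial_t+\Delta_{g_2})[W_t]=-[W_t]\sum_i\langle\nabla_iN_t,\nabla_iN_t\rangle\ge0,
\end{equation}
since the Lorentzian form is negative definite on $N_t^\perp$. So $W_t$ remains timelike and $[W_t]\ge e^{-t\Delta_{g_2}}[W]$. By approximation, for every $W\in L^2$ with values in $\cT_+$, the section $W_t$ takes values in $\cT_+$ and this inequality holds. If $[W]\not\equiv0$, then $W_t$ is smooth and timelike for all $t>0$. By \eqref{NoPar}, the right-hand side of \eqref{RevKato} does not vanish identically at any time. Duhamel's formula on $[t/2,t]$ then gives the strict inequality.

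\smallskip\noindent\emph{Proof of {\rm(C)} in case {\rm(iii)}.}
The universal cover of $M_2$ is the hyperbolic space $\mathbb{H}^\ell$, with $\mathbb{H}^1=\R$. The bundle $\cT$ is flat, so its sections lift to equivariant maps from $\mathbb{H}^\ell$ to Minkowski space. Consider the kernel
$$\frac12\Big(\frac t{2\pi}\Big)^{\frac{\ell-1}2}e^{-t\cosh\operatorname{dist}(y,y')}\quad\text{on }\mathbb{H}^\ell\times\mathbb{H}^\ell.$$
It decays faster than any exponential, so it defines operators with smooth kernels on functions on $M_2$ and on sections of $\cT$.

These operators extend $\varrho_t(L)$ and $\varrho_t(\hL)$. Indeed, if a vector-valued function $v$ on $\mathbb{H}^\ell$ satisfies $\Delta v=Av$ for a constant matrix $A$, then its spherical means solve the radial form of this equation. So the kernel acts on $v$ as an entire function of $A$, which does not depend on $v$. To identify this function, we apply the kernel to $x_\ell^{\frac{\ell-1}2+\nu}$ in the half-space model, and obtain the eigenvalue
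$$\frac12\int_0^\infty e^{-\frac t2(s+\frac1s)}s^{\nu-1}ds=K_\nu(t).$$

The inequality in (C) now follows from \eqref{Rev}. If $[W]\not\equiv0$ and equality holds at some point, then the lift of $W$ is almost everywhere a multiple of a single unit timelike vector. This vector is invariant under the holonomy, which contradicts \eqref{NoPar}.

\smallskip\noindent\emph{Proof of {\rm(B)}.}
Only the bounds on the norms remain. The norm of $\varrho_t(L)$ is its eigenvalue on constants, namely $\varrho_t\big(-\frac{(\ell-1)^2}4\big)\le\varrho_t\big(-\frac{(\ell+1)^2}4\big)$. By (C), the kernel $H(y,y')$ of $\varrho_t(\hL)$ maps $\cT_+$ into $\cT_+$. Since $2e\pm v\in\cT_+$ for every Euclidean unit vector $v$, it follows that $|H(y,y')|\le C\langle H(y,y')e,e\rangle$. The function $\langle H(y,y')e,e\rangle$ is symmetric in $y$ and $y'$, and its integral in $y'$ is $\langle\varrho_t(\hL)e,e\rangle=\varrho_t\big(-\frac{(\ell+1)^2}4\big)$. Schur's test completes the proof.
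\end{proof}

We can now construct the linear solution operator on $\Omega$. From now on,
$$a:=\frac{n-2k}2\quad\text{and}\quad b:=\frac{n+2k}2.$$

\begin{proposition}\label{Prop}
There exist a bounded operator $G$ on $W^{1,2}(\Omega)$, a bounded, symmetric, positivity-preserving operator $R$ on $L^2(\Omega)$, and a compact operator $\hR$ on $L^2(\Omega;\cT)$ such that, for all $F\in W^{1,2}(\Omega)$,
\begin{equation}\label{GProp}
(GF)|_{r=1}=P_g^{-1}(F|_{r=1}),\qquad|d_0GF|\le R|d_0F|,\qquad D_aGF=\hR D_bF.
\end{equation}
If $W\in L^2(\Omega;\cT)$ takes values in $\cT_+$, then so does $\hR W$, and $[\hR W]\ge R[W]$. Moreover,
\begin{equation}\label{Strict}
\int_\Omega f\,[\hR W]>\int_\Omega f\,R[W]\quad\text{whenever }0\le f\le[W]\text{ and }f\not\equiv0.
\end{equation}
\end{proposition}

\begin{proof}
We define
$$R:=\int_0^\infty\sigma_t(T_1)\varrho_t(L)\,dt\quad\text{and}\quad\hR:=\int_0^\infty\sigma_t(T_1)\varrho_t(\hL)\,dt.$$
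The integrands are compact operators, with norms at most $C\sigma_t\big(\frac{(m+1)^2}4\big)\varrho_t\big(-\frac{(\ell+1)^2}4\big)$. This bound is integrable by \eqref{Sep}, because \eqref{Dim} gives $\frac{\ell+1}2<\frac{m+1}2-k+1$. So $R$ and $\hR$ are compact. By (A) and (B), $R$ is symmetric and preserves positivity.

On $\cP$, we define $G:=\Pi(T_0,L)^{-1}$. By \eqref{Dim}, the eigenvalues of $(T_0,L)$ on $\cP$ lie in the range of validity of \eqref{Sep}, and so do those of $(T_1,\hL)$ on the spaces $\cP_0\otimes\mathcal{E}_\chi$. Therefore
$$G=\int_0^\infty\sigma_t(T_0)\varrho_t(L)\,dt\ \text{ on }\cP\quad\text{and}\quad\hR=\Pi(T_1,\hL)^{-1}\ \text{ on }\cP_0\otimes\mathcal{E}_\chi.$$
Let $F\in\cP$. The first relation in \eqref{GProp} follows from \eqref{Fact} and \eqref{Tc}. The second follows from \eqref{Int1}, (A) and the positivity of $\varrho_t(L)$. For the third, we apply Lemma~\ref{LemAlg} with $c=0$ and $c=1$, and then \eqref{Int2} to each of the $k$ factors. This gives
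$$D_b\,\Pi(T_0,L)=\Pi(T_1,\hL)\,D_a,$$
and hence $D_aGF=\hR D_bF$. Since $|EU|\le|d_0U|$, the quantity $\|d_0U\|_{L^2}+\|D_aU\|_{L^2}$ is an equivalent norm on $W^{1,2}(\Omega)$. So $G$ extends to a bounded operator on this space, and \eqref{GProp} persists by density.

Now let $W$ take values in $\cT_+$, and let $\eta_t:=[\varrho_t(\hL)W]-\varrho_t(L)[W]$. By (C), we have $\eta_t\ge0$, and $\eta_t>0$ almost everywhere on $\{[W]>0\}$. The operator $\sigma_t(T_1)$ acts only on the variable in $\B$ and preserves positivity. Using \eqref{Rev}, we deduce that $\hR W$ takes values in $\cT_+$ and that
$$[\hR W]\ge R[W]+\int_0^\infty\sigma_t(T_1)\eta_t\,dt.$$
Let $f$ be as in \eqref{Strict}. Since $\sigma_t>0$, we have $\int_\Omega f\,\sigma_t(T_1)f>0$. The non-negative function $\sigma_t(T_1)f$ is therefore positive on a subset of $\{[W]>0\}$ of positive measure. Hence
$$\int_\Omega f\,\sigma_t(T_1)\eta_t=\int_\Omega\eta_t\,\sigma_t(T_1)f>0$$
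for all $t>0$, and \eqref{Strict} follows.
\end{proof}

It remains to treat the nonlinear equation.

\begin{proof}[Proof of Theorem~\ref{Th2}]
Let $u$ solve \eqref{Eq}. For $\kappa>0$, let $\mathcal{C}$ be the set of all $U\in W^{1,2}(\Omega)$ such that $U|_{r=1}=u$ and
\begin{equation}\label{Cone}
D_aU\in\cT_+\quad\text{and}\quad|d_0U|\le\kappa[D_aU]\quad\text{almost everywhere}.
\end{equation}
This set is closed and convex. Let $\varepsilon:=\frac12\min u$ and $U_0:=\varepsilon+r^j(u-\varepsilon)$, where $j\ge1$ is so large that $(j+a)(u-\varepsilon)\ge|d_2u|$. Then $D_aU_0\in\cT_+$, $[D_aU_0]\ge a\varepsilon$, and $d_0U_0$ is bounded. We fix $\kappa$ such that $U_0\in\mathcal{C}$.

\smallskip\noindent\emph{Step 1: bounds in $\mathcal{C}$.}
Let $U\in\mathcal{C}$. By \eqref{Cone}, on almost every ray we have
$$|\partial_rU|\le\kappa(r\partial_rU+aU).$$
This implies that $U\ge0$ for $r<1/\kappa$ and that $(1+\kappa r)^aU$ is non-decreasing in $r$. Hence
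\begin{equation}\label{Linf}
0\le U\le(1+\kappa)^a\max u.
\end{equation}
Moreover, since $D_aU\in\cT_+$, an integration by parts gives
\begin{equation}\label{L1}
\|D_aU\|_{L^1}\le\sqrt2\int_\Omega(E+a)U=\sqrt2\Big(\int_Mu+(a-m-1)\int_\Omega U\Big)\le C.
\end{equation}
Here and below, the constants do not depend on $U\in\mathcal{C}$.

\smallskip\noindent\emph{Step 2: the map $\Phi(U):=G(U^p)$ preserves $\mathcal{C}$.}
By \eqref{Linf}, $U^p\in W^{1,2}(\Omega)$. With $V:=pU^{p-1}$, we have
\begin{equation}\label{Chain}
d_0(U^p)=Vd_0U\quad\text{and}\quad D_b(U^p)=VD_aU+(b-pa)U^pe.
\end{equation}
The upper bound on $p$ says exactly that $b-pa\ge0$. Thus $D_b(U^p)\in\cT_+$ and
\begin{equation}\label{Super}
\kappa^{-1}|d_0(U^p)|\le V[D_aU]\le[D_b(U^p)].
\end{equation}
By Proposition~\ref{Prop}, we get $\Phi(U)|_{r=1}=P_g^{-1}(u^p)=u$, $D_a\Phi(U)\in\cT_+$ and
$$|d_0\Phi(U)|\le R|d_0(U^p)|\le\kappa R[D_b(U^p)]\le\kappa[D_a\Phi(U)].$$
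So $\Phi(U)\in\mathcal{C}$.

\smallskip\noindent\emph{Step 3: $\Phi$ has a fixed point.}
A bounded sequence in $L^2$ which tends to $0$ in $L^1$ tends to $0$ weakly in $L^2$. As $\hR$ is compact, it follows that for every $\delta>0$,
$$\|\hR W\|_{L^2}\le\delta\|W\|_{L^2}+C_\delta\|W\|_{L^1}.$$
Taking $\delta$ small and using \eqref{GProp} and \eqref{Linf}--\eqref{Chain}, we find
$$\|D_a\Phi(U)\|_{L^2}\le\frac12\|D_aU\|_{L^2}+C\quad\text{for all }U\in\mathcal{C}.$$
For large $C_0$, the set $\{U\in\mathcal{C}:\|D_aU\|_{L^2}\le C_0\}$ is therefore non-empty and invariant under $\Phi$. It is closed, convex and bounded in $W^{1,2}(\Omega)$, hence compact and metrizable in the weak topology. If $U_i$ converges weakly to $U$ in this set, then $U_i^p$ converges weakly to $U^p$ in $W^{1,2}(\Omega)$, by \eqref{Linf} and Rellich's theorem applied locally. So $\Phi$ is weakly continuous, and the Schauder--Tychonoff theorem provides $U\in\mathcal{C}$ with $U=G(U^p)$.

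\smallskip\noindent\emph{Step 4: conclusion.}
For this fixed point, let $f:=\kappa^{-1}|d_0(U^p)|$ and $W:=D_b(U^p)$. By \eqref{GProp}, \eqref{Chain} and \eqref{Super},
$$0\le f\le[W],\qquad f\le VRf\qquad\text{and}\qquad V[\hR W]=V[D_aU]\le[W].$$
Since $R$ is symmetric, we obtain
$$\int_\Omega f\,[\hR W]\le\int_\Omega(Rf)\,V[\hR W]\le\int_\Omega(Rf)\,[W]=\int_\Omega f\,R[W].$$
In view of \eqref{Strict}, this forces $f\equiv0$. Hence $U^p$ does not depend on the variable in $\B$, and its trace $u^p$ is a function on $M_2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFP} K. Akutagawa, L. A. Florit and J. Petean, \emph{On Yamabe constants of Riemannian products}, Comm. Anal. Geom. \textbf{15} (2007).

\bibitem{APR} S. Alarc\'on, J. Petean and C. Rey, \emph{Multiplicity results for constant $Q$-curvature conformal metrics}, arXiv:2306.06567.

\bibitem{Arm} S. Armstrong, \emph{Definite signature conformal holonomy: a complete classification}, J. Geom. Phys. \textbf{57} (2007).

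\bibitem{BCN} H. Berestycki, L. Caffarelli and L. Nirenberg, \emph{Further qualitative properties for elliptic equations in unbounded domains}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{25} (1997).

\bibitem{BPS} R. G. Bettiol, P. Piccione and Y. Sire, \emph{Nonuniqueness of conformal metrics with constant $Q$-curvature}, Int. Math. Res. Not. (2021).

\bibitem{BidVer} M.-F. Bidaut-V\'eron and L. V\'eron, \emph{Nonlinear elliptic equations on compact Riemannian manifolds and asymptotics of Emden equations}, Invent. Math. \textbf{106} (1991).

\bibitem{CGS} L. Caffarelli, B. Gidas and J. Spruck, \emph{Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth}, Comm. Pure Appl. Math. \textbf{42} (1989).

\bibitem{Cas} J. S. Case, \emph{The Obata--V\'etois argument and its applications}, arXiv:2309.12431.

\bibitem{CasMal} J. S. Case and A. Malchiodi, \emph{A factorization of the GJMS operators of special Einstein products and applications}, arXiv:2310.12013.

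\bibitem{GhoGui} N. Ghoussoub and C. Gui, \emph{On a conjecture of De Giorgi and some related problems}, Math. Ann. \textbf{311} (1998).

\bibitem{GKW} L. Gong, S. Kim and J. Wei, \emph{Noncompactness for the constant $Q_{2N}$-curvature problem}, arXiv:2610.07992.

\bibitem{GovLei} A. R. Gover and F. Leitner, \emph{A sub-product construction of Poincar\'e--Einstein metrics}, Internat. J. Math. \textbf{20} (2009).

\bibitem{GraRyz} I. S. Gradshteyn and I. M. Ryzhik, \emph{Table of integrals, series, and products}, 7th ed., Academic Press, 2007.

\bibitem{GJMS} C. R. Graham, R. Jenne, L. J. Mason and G. A. J. Sparling, \emph{Conformally invariant powers of the Laplacian. I. Existence}, J. London Math. Soc. (2) \textbf{46} (1992).

\bibitem{HarWat} P. Hartman and G. S. Watson, \emph{``Normal'' distribution functions on spheres and the modified Bessel functions}, Ann. Probab. \textbf{2} (1974).

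\bibitem{JulPet} J. Julio-Batalla and J. Petean, \emph{Global bifurcation for Paneitz type equations and constant $Q$-curvature metrics}, arXiv:2312.01226.

\bibitem{Kon} T. K\"onig, \emph{Classification and non-degeneracy of Delaunay-type solutions to the polyharmonic Yamabe equation}, arXiv:2612.02331.

\bibitem{Lin} C.-S. Lin, \emph{A classification of solutions of a conformally invariant fourth order equation in $\R^n$}, Comment. Math. Helv. \textbf{73} (1998).

\bibitem{LinWu} D. Lin and W. Wu, \emph{Rigidity of conformal metrics with constant sixth-order $Q$-curvature}, arXiv:2610.06573.

\bibitem{Oba} M. Obata, \emph{The conjectures on conformal transformations of Riemannian manifolds}, J. Differential Geom. \textbf{6} (1971/72).

\bibitem{QinRas} J. Qing and D. Raske, \emph{On positive solutions to semilinear conformally invariant equations on locally conformally flat manifolds}, Int. Math. Res. Not. (2006).

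\bibitem{Sch} R. Schoen, \emph{Variational theory for the total scalar curvature functional for Riemannian metrics and related topics}, Lecture Notes in Math. \textbf{1365}, Springer, 1989.

\bibitem{Vet} J. V\'etois, \emph{Uniqueness of conformal metrics with constant $Q$-curvature on closed Einstein manifolds}, Potential Anal. \textbf{61} (2024), 485--500.

\bibitem{WeiXu} J. Wei and X. Xu, \emph{Classification of solutions of higher order conformally invariant equations}, Math. Ann. \textbf{313} (1999), 207--228.

\bibitem{WeiZha} J. Wei and C. Zhao, \emph{Non-compactness of the prescribed $Q$-curvature problem in large dimensions}, Calc. Var. Partial Differential Equations \textbf{46} (2013).

\end{thebibliography}

\end{document}
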